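# Planar flows and the parallel complexity of the Robinson–Schensted correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Robinson–Schensted correspondence, its inverse, jeu de taquin, evacuation and the uniform word problem of plactic monoids are all equivalent, under logarithmic space reductions, to minimum cost flow in planar networks with unary data. All of these problems lie in $\mathsf{NC}^2$.

## 1. Introduction

The Robinson–Schensted correspondence assigns to a word $w$ a pair $(P(w),Q(w))$ of Young tableaux of a common shape $\mathrm{sh}(w)$. It solves the word problem of the plactic monoid, and it underlies jeu de taquin and the Littlewood–Richardson rule (cf. [Fu, St]). Its definition is sequential: letters are inserted one at a time, and each bump depends on the earlier ones.

Its sequential cost has been studied in several settings. Tiskin [T] computes it in time $O(n^{3/2}\log n)$. Cain, Gray and Malheiro [CGM] solve the word problem in each fixed rank in quadratic time. Pak and Vallejo [PV] show that many classical tableau bijections reduce to one another at linear cost. Less is known about space and parallel time. The length of the first row is computable in nondeterministic logarithmic space, and a single crystal operator in logarithmic space [GIP]. We know of no earlier work that decides whether the whole correspondence is inherently sequential, or that identifies its complexity inside $\mathsf P$.

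Here we answer both questions by comparing tableaux with network flows. Frank [Fr] computed the Greene invariants $G_k=\lambda_1+\dots+\lambda_k$ of a shape $\lambda$ by minimum cost flows. We prove a converse for planar networks. From any planar network $\mathcal N$ with unary data one can construct, in logarithmic space, a permutation $w$ and integers $k,C$ such that

$$\mathrm{opt}(\mathcal N)=G_k(w)-C \tag{1.1}$$

whenever $\mathcal N$ is feasible. Feasibility can also be read from $G_k(w)$ (Theorem 3.5).

Our main theorem says that the correspondence, its inverse, jeu de taquin, evacuation and Knuth equivalence have the same complexity as planar minimum cost flow, and that all are in $\mathsf{NC}^2$ (Theorem 4.1). So they can be parallelized. On the other hand, a logarithmic space algorithm for any one of them would put directed planar reachability and planar bipartite perfect matching in logarithmic space. These two problems are known to be in $\mathsf{UL}$ [BTV] and $\mathsf{SPL}$ [DKR], respectively.

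The new ingredients are (1.1) and a test that locates a letter in a tableau by Knuth equivalences (Lemma 2.4). The $\mathsf{NC}^2$ bound for the shape is a short consequence of the known description of $G_k$ by nonintersecting paths [K, NY]. The reductions among the tableau operations are close to those of [PV]. The spanning tree layout in Section 3 is the device used in [ABCDR, DKR] to draw planar graphs on grids.

For matrices with entries written in binary, the same arguments make the Robinson–Schensted–Knuth (RSK) correspondence equivalent to planar bipartite matching with binary weights (Theorem 4.4). We do not decide whether these two problems are in $\mathsf{NC}$.

Section 2 collects facts on tableaux and proves the test. Section 3 rewrites a planar flow problem in terms of intervals and proves (1.1). Section 4 states and proves the classification.

## 2. Tableaux and Greene invariants

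### 2.1. Insertion

Words have positive integer letters, and $P(w)$, $Q(w)$ are defined by row insertion. The row word $\mathrm{row}(T)$ of a skew tableau $T$ is read from the bottom row to the top row, each row from left to right. We write $\mathrm{rect}(T)$ for the rectification of $T$ by jeu de taquin. The following facts are standard [Fu, St].

- The entries $\le j$ of $P(w)$ form the insertion tableau of the subword of letters $\le j$. The entries $\le j$ of $Q(w)$ occupy $\mathrm{sh}(w_1\cdots w_j)$.
- Two words are Knuth equivalent, $u\equiv v$, if and only if $P(u)=P(v)$.
- We have $\mathrm{rect}(T)=P(\mathrm{row}(T))$.
- Standardizing a word to a permutation does not change its shape.
- The map $w\mapsto(P(w),Q(w))$ is a bijection from $\mathfrak S_n$ to the pairs of standard tableaux of equal shape with $n$ cells, and $Q(w)=P(w^{-1})$.

Put $\delta_n=(n,n-1,\dots,1)$. For $w\in\mathfrak S_n$, let $T_w$ be the standard tableau of shape $\delta_n/\delta_{n-1}$ with row word $w$.

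### 2.2. Greene invariants

Let $A=(a_{ij})$ be an $m\times n$ matrix of nonnegative integers. Its word is obtained by reading the rows from top to bottom, each from left to right, and writing the letter $j$ exactly $a_{ij}$ times. Let $\mathrm{sh}(A)$ be the shape of this word. For a word or a matrix of shape $\lambda$, put $G_k=\lambda_1+\dots+\lambda_k$.

Order the cells of $A$ componentwise. The weight of a set of cells is the sum of its entries. A *path* is a sequence of cells with steps $(1,0)$ and $(0,1)$.

**Theorem 2.1** ([G]; for (2) see [K, NY]).

1. $G_k(A)$ is the largest weight of a union of $k$ chains of cells.
2. If $k\le\min(m,n)$, then $G_k(A)$ is the largest weight of a family of $k$ disjoint paths, the $i$th of which goes from $(1,i)$ to $(m,n-k+i)$.

By (1), transposing $A$ or adding zero rows does not change its shape.

### 2.3. Evacuation and switching

Let $U$ be a standard tableau of straight shape with $N$ cells, and let $U_{>j}$ be its subtableau of entries greater than $j$. The *evacuation* $\mathrm{ev}(U)$ is the standard tableau whose entries $\le j$ occupy the shape of $\mathrm{rect}(U_{>N-j})$, for every $j$. For $w\in\mathfrak S_N$, let $w^\#$ be obtained by reversing $w$ and replacing each letter $i$ by $N+1-i$. By Schützenberger's theorem [St], $P(w^\#)=\mathrm{ev}(P(w))$, and $\mathrm{ev}$ is an involution.

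Let $R_\lambda$ be the standard tableau of shape $\lambda$ filled row by row.

**Lemma 2.2.** *If $U$ has shape $\lambda$, the permutation corresponding to $(U,R_\lambda)$ is $\mathrm{row}(\mathrm{ev}(U))^\#$.*

*Proof.* Its insertion tableau is $\mathrm{ev}(\mathrm{ev}(U))=U$. Its first $\lambda_1+\dots+\lambda_i$ letters are the reverse complement of the row word of the top $i$ rows of $\mathrm{ev}(U)$. They therefore have shape $(\lambda_1,\dots,\lambda_i)$ for every $i$, so the recording tableau is $R_\lambda$. ∎

Let $S$ and $T$ be standard tableaux of shapes $\mu$ and $\nu/\mu$, and put $s=|\mu|$. Write $S*T$ for their union, with the entries of $T$ increased by $s$. Slide $T$ successively into the cells of $S$ containing $s,s-1,\dots,1$. Write $i$ in the cell vacated by the slide for $i$, and call the resulting standard skew tableau $S'$. *Switching* is the map

$$X(S,T)=(\mathrm{rect}(T),S').$$

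We use two known properties.

- **(X1)** $X$ is an involution [BSS, H].
- **(X2)** If $Q(v)=Q(w)$, then $X(S,T_v)$ and $X(S,T_w)$ have the same second component [H].

**Lemma 2.3.** *Put $U=\mathrm{ev}(S)*T$. For $0\le i\le s$, the cells of $\mathrm{rect}(T)$ and the cells of the entries $\le i$ of $S'$ together form the shape of $\mathrm{rect}(U_{>s-i})$.*

*Proof.* We obtain $\mathrm{rect}(U_{>j})$ from $\mathrm{rect}(U_{>j-1})$ by deleting the corner entry and sliding. For $j\le s$, this slide first passes through the part coming from $\mathrm{ev}(S)$. There it vacates the cell that contains $s+1-j$ in $\mathrm{ev}(\mathrm{ev}(S))=S$. It then continues as a slide of the part coming from $T$ into that cell.

After $s-i$ steps, $T$ has therefore been slid into the cells of $S$ containing $s,\dots,i+1$. The cells removed from $\nu$ are exactly those containing $s,\dots,i+1$ in $S'$. ∎

### 2.4. Locating a letter by Knuth equivalence

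Let $w\in\mathfrak S_n$ and $h\ge0$. Let $d_1<\dots<d_h<a<z<c$ be the integers $n,n+1,\dots,n+h+2$. Let $w'$ be $w$ with the letter $n$ replaced by $z$, and put

$$D=d_hd_h\,d_{h-1}d_{h-1}\cdots d_1d_1 .$$

**Lemma 2.4.** *Suppose that $n$ lies in row $r$ of $P(w)$. Then $w'acD\equiv w'caD$ if and only if $r\le h+1$.*

*Proof.* We insert $xD$ into $P(w')$, where $x$ is $ac$ or $ca$, and follow the word that each row passes to the next. Letters smaller than $n$ are never bumped, so we ignore them. Initially the only other letter is $z$, at the end of row $r$.

Suppose that $i\le h$, that $i<r$, and that row $i$ receives $x\,d_hd_h\cdots d_id_i$. If $x=ac$, the two letters $d_h$ bump $a$ and then $c$. If $x=ca$, then $a$ bumps $c$, the first $d_h$ bumps $a$, and the second $d_h$ is appended. Each later pair bumps the preceding pair. In both cases the row ends with $d_id_i$ and passes on $x\,d_hd_h\cdots d_{i+1}d_{i+1}$.

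If $r\le h+1$, row $r$ thus receives $x$, followed by a word that does not depend on $x$. For either value of $x$, inserting $x$ makes the row end with $ac$ and bumps only $z$. From then on the two insertions coincide.

If $r>h+1$, row $h+1$ receives only $x$. It ends with $ac$ in one case and with $a$ in the other, so the two tableaux differ. ∎

**Example 2.5.** Take $w=312$, so that $r=2$. We separate the rows of a tableau by slashes. For $h=0$, the words $41235$ and $41253$ have the different tableaux $1235/4$ and $123/45$. For $h=1$, the words $5124633$ and $5126433$ both have the tableau $1233/46/5$.

## 3. Planar networks and intervals

### 3.1. Planar networks

A *planar network* $\mathcal N$ is a planar directed graph $(V,E)$ with integer bounds $l_e\le u_e$, integer profits $c_e$, and integer supplies $b_v$ with sum zero. A *feasible flow* is a vector $x\in\mathbb Z^E$ such that $l_e\le x_e\le u_e$ for each arc $e$, and outflow minus inflow equals $b_v$ at each vertex $v$. If a feasible flow exists, let $\mathrm{opt}(\mathcal N)$ be the maximum of $\sum_e c_ex_e$. Negating the profits gives the usual minimum cost flow problem.

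Bounds and supplies are always written in unary. Let $U\ge1$ be the least positive integer bounding their absolute values.

Connected components and spanning trees can be computed in logarithmic space [R, NT]. So can a planar embedding, given by the cyclic order of the arcs at each vertex [AM, R]. We may therefore assume that the graph is simple, connected and embedded. To make it simple, subdivide each arc twice, keeping its bounds on all three pieces and its profit on one. To make it connected, join a new vertex to each component by an arc with bounds $l=u=0$.

### 3.2. Interval coordinates

Choose a rooted spanning tree. Cut each arc outside the tree into two *stubs*, one at its tail and one at its head. At each vertex $v$, attach one further stub $s_v$. Walk once around the tree, starting at the root, and number the stubs $1,\dots,N$ in the order met. This walk takes logarithmic space.

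For a tree arc $e$, the stubs in the subtree below $e$ form a nonempty interval $I_e$. Put $\epsilon_e=1$ if $e$ points away from the root, and $\epsilon_e=-1$ otherwise. For an arc $e$ outside the tree, let $p_e$ be its tail stub, and let $J_e$ be the interval whose endpoints are its two stubs.

A family of intervals is *laminar* if any two members are disjoint or nested. Put

$$\mathcal I=\{I_e\}\cup\{\{p\}:1\le p\le N\},\qquad \mathcal J=\{J_e\}.$$

The family $\mathcal I$ is clearly laminar. The family $\mathcal J$ is laminar because contracting the tree turns the other arcs into noncrossing loops at one vertex.

For $z\in\mathbb Z^N$, write $z(K)=\sum_{p\in K}z_p$. Define $x_e(z)=\epsilon_ez(I_e)$ for tree arcs and $x_e(z)=z_{p_e}$ for the other arcs. Let $\beta_p=-b_v$ if $p=s_v$, and $\beta_p=0$ for all other stubs.

**Lemma 3.1.** *The map $z\mapsto x(z)$ is a bijection onto the feasible flows from the set of $z\in\mathbb Z^N$ that satisfy $z([1,N])=0$ and*

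$$z_{s_v}=-b_v,\qquad z(J_e)=\beta(J_e),\qquad l_e\le x_e(z)\le u_e \tag{3.1}$$

*for all $v$ and $e$ for which these are defined. Every such $z$ has $|z_p|\le U$ for all $p$.*

*Proof.* Regard $z_p$ as the amount leaving the tree through the stub $p$. A stub strictly inside $J_e$ is either some $s_v$, or belongs to a cut arc whose two stubs both lie strictly inside $J_e$. Assume the first set of conditions in (3.1). By induction on nesting, the second set then says exactly that the two stubs of each cut arc carry opposite values. These values are $x_e(z)$ at the tail and $-x_e(z)$ at the head.

The values $\epsilon_ez(I_e)$ are the unique values on the tree arcs that conserve flow at every vertex other than the root. The equation $z([1,N])=0$ is conservation at the root. Since $-b_v$ leaves through $s_v$, conservation at $v$ is the supply condition of $\mathcal N$. Finally, each $z_p$ equals some $\pm x_e$ or some $-b_v$, which gives the bound. ∎

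**Example 3.2.** Take a directed triangle $\rho\to v\to v'\to\rho$ with zero supplies, and the tree $\rho\to v\to v'$. The stubs can be numbered as $s_\rho,s_v,s_{v'}$, followed by the tail and head stubs of $v'\to\rho$. The tree arcs give the intervals $[2,4]$ and $[3,4]$, and $\mathcal J=\{[4,5]\}$. The circulation of value $x$ corresponds to $z=(0,0,0,x,-x)$.

### 3.3. A matrix attached to two laminar families

Let $\mathcal I$ and $\mathcal J$ be any two laminar families of intervals in $[1,N]$ such that no member of $\mathcal J$ is a singleton. Let $\mathcal K$ be their disjoint union, so an interval lying in both families counts twice. Fix $k\ge1$. For each $K\in\mathcal K$, suppose that we are given integers $a_{K,1}\ge\dots\ge a_{K,k}\ge0$, and put

$$\varphi_K(s)=a_{K,1}+\dots+a_{K,s}\qquad(0\le s\le k).$$

To $K=[p,q]$ we attach the point

$$(\xi_K,\eta_K)=\begin{cases}(p,-q)&\text{if }K\in\mathcal I,\\ (q,-p)&\text{if }K\in\mathcal J.\end{cases}$$

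These points are distinct. Define a square matrix $A$ whose rows and columns are both indexed by the pairs $(K,i)$ with $K\in\mathcal K$ and $1\le i\le k$. Order the rows lexicographically by $(\xi_K,\eta_K,i)$, and the columns lexicographically by $(\eta_K,\xi_K,-i)$. The *marked cell* $(K,i)$ lies in row $(K,i)$ and column $(K,i)$, and has entry $a_{K,i}$. All other entries are zero.

Let $Y$ be the set of $y\in\mathbb Z_{\ge0}^N$ with sum $k$.

**Proposition 3.3.** *We have*

$$G_k(A)=\max_{y\in Y}\ \sum_{K\in\mathcal K}\varphi_K(y(K)).$$

*Proof.* We first compare the attached points in the componentwise order.

- For $I,I'\in\mathcal I$, the point of $I$ is below that of $I'$ exactly when $I\supseteq I'$.
- For $J,J'\in\mathcal J$, the point of $J$ is below that of $J'$ exactly when $J\subseteq J'$.
- For $I=[p,q]\in\mathcal I$ and $J=[p',q']\in\mathcal J$, the point of $I$ is below that of $J$ exactly when $p\le q'$ and $p'\le q$, that is, when $I$ meets $J$. The reverse inequality would give $q'\le p\le q\le p'$, which is impossible.

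By laminarity, two points are thus comparable if and only if their intervals meet.

For distinct members $K,K'$, the marked cells $(K,i)$ and $(K',i')$ are comparable exactly when the two points are. For $i\ne i'$, the cells $(K,i)$ and $(K,i')$ are incomparable. Moreover, pairwise intersecting intervals have a common element. Hence a set of marked cells is a chain if and only if it uses each member of $\mathcal K$ at most once and all the intervals used have a common element.

Take $k$ chains of marked cells. Choose a common element for each, and let $y_p$ be the number of chains for which $p$ was chosen. At most $y(K)$ of the chains use $K$. So the cells $(K,i)$ contribute at most $\varphi_K(y(K))$ to the weight of their union.

Conversely, let $y\in Y$. Create $k$ chains and assign $y_p$ of them to each $p$. For each $K$, give the cells $(K,1),\dots,(K,y(K))$ to the $y(K)$ chains assigned to elements of $K$, one cell to each. The union has weight $\sum_K\varphi_K(y(K))$. The assertion follows from Theorem 2.1(1). ∎

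**Example 3.4.** Let $N=3$, $k=2$, $\mathcal I=\{[1,2],\{1\},\{2\},\{3\}\}$ and $\mathcal J=\{[2,3]\}$. Give these five intervals the sequences $(2,0)$, $(1,0)$, $(0,0)$, $(1,0)$, $(2,0)$, in this order. After zero rows and columns are deleted, $A$ has the word $224133$, of shape $(4,2)$. The maximum $G_2=6$ is attained at $y=(1,0,1)$.

### 3.4. Flows as Greene invariants

**Theorem 3.5.** *From a planar network $\mathcal N$, with profits in binary, one can compute in logarithmic space a nonnegative integer matrix $A$ and integers $k,C,R$ with the following properties.*

1. *$\mathcal N$ is feasible if and only if $G_k(A)-C\ge-R$.*
2. *In that case, $\mathrm{opt}(\mathcal N)=G_k(A)-C$.*

*If the profits are in unary, one can replace $A$ by a permutation.*

*Proof.* Use the families $\mathcal I,\mathcal J$ of Section 3.2. Put $k=NU$, and write $z_p=y_p-U$ for $y\in Y$. Then $z([1,N])=0$, and $|z(K)|\le k$ for every interval $K$. By Lemma 3.1, every feasible flow arises from some $y\in Y$.

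Each condition $\tau$ in (3.1) requires $z(K_\tau)$ to lie in an integer interval $B_\tau$, for a member $K_\tau$ of $\mathcal K$. The profit can be written as $\sum_\tau\gamma_\tau z(K_\tau)$. Here $\gamma_\tau$ is $\epsilon_ec_e$ for the bound on a tree arc $e$, is $c_e$ for the bound on any other arc $e$, and is zero for the remaining conditions. Put

$$R=k\sum_e|c_e|,\qquad M=2R+1,$$

$$F(y)=\sum_\tau\Big(\gamma_\tau z(K_\tau)-M\,\mathrm{dist}\big(z(K_\tau),B_\tau\big)\Big).$$

If all conditions hold, then $F(y)$ is the profit of a feasible flow, and it is at least $-R$. If some condition fails, then $F(y)\le R-M<-R$. Hence $\mathcal N$ is feasible exactly when $\max_YF\ge-R$, and then $\max_YF=\mathrm{opt}(\mathcal N)$.

Grouping the terms by $K_\tau$ gives $F(y)=\sum_{K\in\mathcal K}f_K(y(K))$. Each $f_K$ is concave and integer valued. Its increments have absolute value at most $L=\sum_\tau(|\gamma_\tau|+M)$.

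We now make these functions nondecreasing. Let $d_p$ be the number of members of $\mathcal K$ containing $p$. Put $L_K=L(1+|\mathcal K|-d_p)$ if $K=\{p\}$, and $L_K=L$ otherwise. Define

$$\varphi_K(s)=f_K(s)-f_K(0)+L_Ks .$$

Since $L_K\ge L$, the increments of $\varphi_K$ are nonnegative, and they are weakly decreasing. For $y\in Y$ we have $\sum_KL_Ky(K)=L|\mathcal K|k$. Therefore

$$\sum_K\varphi_K(y(K))=F(y)+C,\qquad C=L|\mathcal K|k-\sum_Kf_K(0).$$

Proposition 3.3 gives a matrix $A$ with $G_k(A)=\max_YF+C$.

The matrix has $|\mathcal K|k$ rows, and its entries are at most $L(|\mathcal K|+1)$. After the tree walk, the construction uses only sorting, comparisons, sums and products of integers, so it takes logarithmic space. If the profits are in unary, the word of $A$ has polynomial length, and we take its standardization. ∎

## 4. The complexity of the correspondence

### 4.1. The classification

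We write $F\le G$ if $F$ is a composition of a bounded number of maps, each of which is either computable in logarithmic space or has the form

$$(y;x_1,\dots,x_s)\mapsto(y;G(x_1),\dots,G(x_s)).$$

This relation is transitive, and we call $F$ and $G$ *equivalent* if it holds in both directions. By $\mathsf{NC}^2$ we mean computability by logspace uniform circuits of polynomial size and depth $O(\log^2n)$. Both $\mathsf{NC}^2$ and logarithmic space are closed under $\le$ (cf. [C]).

Tableaux are listed cell by cell. We consider the following problems.

- **Shape:** compute $\mathrm{sh}(w)$ for a word $w$.
- **RS:** compute $(P(w),Q(w))$ for a word $w$.
- **Inverse:** compute the permutation corresponding to a pair of standard tableaux.
- **Rect:** rectify a standard skew tableau.
- **Evac:** evacuate a standard tableau.
- **Knuth:** decide whether two words are Knuth equivalent.
- **Matching:** compute the largest weight of a perfect matching in a planar bipartite graph with unary weights, or report that there is none.
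- **Flow:** compute $\mathrm{opt}(\mathcal N)$ for a planar network with unary profits, or report infeasibility.

**Theorem 4.1.** *These eight problems are equivalent, and they all lie in $\mathsf{NC}^2$.*

The upper bound improves when the alphabet is small.

**Theorem 4.2.** *For words of length $n$ with at most $r\le n$ distinct letters, Shape, RS and Knuth have uniform circuits of polynomial size and depth $O(\log n\cdot\log(r+1))$.*

Directed planar reachability is the feasibility problem for a network with bounds $0$ and $1$, one supply $1$ and one supply $-1$. Also, $\mathsf{NC}^2$ is contained in space $O(\log^2n)$. Theorem 4.1 therefore has the following consequence.

**Corollary 4.3.** *The six problems on tableaux and words can be solved in space $O(\log^2n)$, and none is $\mathsf P$-hard unless $\mathsf P=\mathsf{NC}^2$. If one of them can be solved in logarithmic space, then so can the others, and so can planar minimum cost flow with unary data and directed planar reachability.*

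For a matrix with binary entries, the two RSK tableaux are encoded by their Gelfand–Tsetlin patterns. These are the shapes of the submatrices formed by the first $j$ columns and by the first $i$ rows.

**Theorem 4.4.** *The RSK correspondence for matrices with binary entries is equivalent to Matching with binary weights, and to Flow with binary profits.*

### 4.2. Proofs of Theorems 4.1, 4.2 and 4.4

We first close a cycle of reductions through the two graph problems, then treat the tableau operations, and finally construct the circuits.

**Proposition 4.5.** *Shape $\le$ Matching $\le$ Flow $\le$ Shape. The same holds when Shape is posed for matrices and the entries, weights and profits are in binary.*

*Proof.* A word, with its letters replaced by their ranks, is the word of a $0$–$1$ matrix. So let $A$ be an $m\times n$ matrix, where we may assume $m\ge2$. It suffices to find $G_k(A)$ for each $k\le\min(m,n)$.

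Split each cell $v$ into two vertices $v^-$ and $v^+$, joined by an edge of weight $0$. For each step $u\to v$, add an edge $u^+v^-$ of weight $a_v$. This graph is a subgraph of the hexagonal lattice, so it is planar and bipartite. Delete $v^-$ for the $k$ starting cells in Theorem 2.1(2), and delete $v^+$ for the $k$ final cells.

In a perfect matching, each starting cell has one outgoing step and each final cell has one incoming step. Every other cell has either one step of each kind or none. Since the steps form no directed cycle, perfect matchings correspond to the families of disjoint paths in Theorem 2.1(2). The weight of a family exceeds that of its matching by $a_{11}+\dots+a_{1k}$. This gives the first reduction.

For the second, orient all edges from one colour class to the other. Use the bounds $0$ and $1$, take the weights as profits, and give the two classes the supplies $1$ and $-1$. If the classes have different sizes, there is no perfect matching.

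The third reduction is Theorem 3.5. ∎

The binary part of Proposition 4.5 proves Theorem 4.4, because the Gelfand–Tsetlin patterns consist of shapes of submatrices and include the shape of the matrix.

**Proposition 4.6.** *RS, Rect, Evac, Knuth and Inverse are each equivalent to Shape.*

*Proof.* By Section 2.1, RS $\le$ Shape, and Rect, Evac and Knuth reduce to RS. Clearly Shape $\le$ RS. For the remaining reductions from Shape we may standardize, so let $w\in\mathfrak S_n$.

Since $\mathrm{rect}(T_w)=P(w)$, we have Shape $\le$ Rect. Put $S=R_{\delta_{n-1}}$. The entries $\le n$ of $\mathrm{ev}(S*T_w)$ occupy $\mathrm{sh}(w)$, so Shape $\le$ Evac. By Lemma 2.2, Evac $\le$ Inverse.

For each $j\le n$, apply Lemma 2.4 to the subword of $w$ on the letters $\le j$, for all $0\le h<j$. The answers determine the row of $j$ in $P(w)$. Thus Shape $\le$ Knuth.

It remains to show that Inverse $\le$ Shape. By Lemma 2.3, switching can be computed with two rounds of shape queries. Let $(P,Q)$ be a pair of standard tableaux with $n$ cells, and let $w$ be the unknown permutation. The permutation $v=\mathrm{row}(Q)^{-1}$ satisfies $Q(v)=Q$. Compute

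$$X(S,T_v)=(P(v),S').$$

By (X2), we have $X(S,T_w)=(P,S')$. By (X1), it follows that $X(P,S')=(S,T_w)$. So two switchings recover $w$. ∎

*Proof of Theorem 4.2.* Let $A$ be the $r\times n$ matrix with $a_{ij}=1$ if $w_j$ is the $i$th smallest letter of $w$, and $a_{ij}=0$ otherwise. Then $\mathrm{sh}(A)=\mathrm{sh}(w)$, and $A$ is computable in depth $O(\log n)$.

Put $t=2^{2rn}$. For $1\le i\le r$, let $B_i$ be the upper triangular $n\times n$ matrix with entries

$$(B_i)_{pq}=t^{\,a_{ip}+\dots+a_{iq}}\qquad(p\le q).$$

The $(p,q)$ entry of $B=B_1\cdots B_r$ is the sum of $t^{\text{weight}}$ over all paths from $(1,p)$ to $(r,q)$.

For $k\le r$, let $\Delta_k$ be the minor of $B$ in the first $k$ rows and the last $k$ columns. By the Lindström–Gessel–Viennot lemma [L, GV], $\Delta_k$ is the sum of $t^{\text{weight}}$ over the families in Theorem 2.1(2). A family is determined by its set of steps, so there are fewer than $t$ families. Hence

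$$t^{G_k(A)}\le\Delta_k<t^{G_k(A)+1},$$

and $G_k(A)$ can be read from the binary length of $\Delta_k$.

A $k\times k$ determinant is an entry of a product of $k^{O(1)}$ matrices of size $k^{O(1)}$, whose entries are $0$, $\pm1$, or entries of the given matrix up to sign [MV]. We evaluate this product, and the product defining $B$, along balanced binary trees. This takes $O(\log(r+1))$ rounds of integer matrix multiplication. All integers have polynomially many bits, so each round has depth $O(\log n)$.

This proves the bound for Shape. For RS and Knuth, compute in parallel the shapes of all prefixes and of all restrictions to initial segments of the alphabet. ∎

Taking $r=n$ shows that Shape is in $\mathsf{NC}^2$. Together with Propositions 4.5 and 4.6, this proves Theorem 4.1.
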